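\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\hD}{\widehat{\mathsf D}}
\newcommand{\ds}{\mathsf d}
\newcommand{\dx}{\mathsf d_{\mathbb X}}
\newcommand{\dnq}{\mathsf d_{n,Q}}
\newcommand{\W}{W_\infty}
\newcommand{\risk}{\mathfrak R}
\newcommand{\Set}{\mathscr S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}

\title{The Exact Minimax Risk of\\ Adversarially Robust Topological Inference}
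\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A few outliers can ruin a persistence diagram computed from a sample. We determine how accurately the diagram of the support of an $(a,b)$-standard measure on $\R^d$ can be estimated when an adversary supplies $m$ of the $n$ observations. The minimax risk in bottleneck distance has order $((m+\log n)/(an))^{1/b}$ for all $b>0$ and $m<n/2$. This closes the logarithmic gap left by Vishwanath, Sriperumbudur, Fukumizu and Kuriki, and disproves their conjecture that the logarithm is needed when $m$ grows polynomially. We then find the exact asymptotic constant, uniformly for $m$ up to a fixed small fraction of $n$, whenever $b\ge1$ or $d=1$. For example, if $d\ge2$ and $1\le b\le d$, the risk is asymptotic to $\frac12(\log n/(an))^{1/b}$ without outliers, and to $\frac12(m/(a(n-m)))^{1/b}$ with $m\gg\log n$ inserted outliers. For $d\ge2$ and $b\ge1$, not knowing the number of inserted outliers costs a factor of exactly two.
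\end{abstract}

\section{Introduction}

The persistence diagram $\D[\X]$ of a compact set $\X\subset\R^d$ records the scales at which components, loops and voids appear and disappear as $\X$ is thickened. In statistics, $\X$ is the support of an unknown distribution and is seen only through a sample. Suppose that the distribution is $(a,b)$-standard, so that a ball of radius $t$ centered on $\X$ has mass at least $1\wedge at^b$. Then the diagram of $n$ independent observations estimates $\D[\X]$ at the rate $(\log n/n)^{1/b}$ \citep{CGLM}. One badly placed observation destroys this guarantee.

\citet{VSFK} studied the problem when $m<n/2$ of the observations are arbitrary. They introduced a median-of-means distance function, MoMDist. For $m\asymp n^{\epsilon}$ with $0<\epsilon<1$, they proved that it has risk $O((\log n/n^{1-\epsilon})^{1/b})$. For integers $b\le d$ they proved a lower bound of order $n^{-(1-\epsilon)/b}$, and they conjectured that the logarithm belongs in the lower bound too.

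We show that the logarithm does not belong there, and we go on to determine the risk up to a factor $1+o(1)$. The main difficulty at this precision is that the stability theorem, which converts geometric error into bottleneck error, can be wasteful. It turns out to lose nothing when $d\ge2$ and $b\ge1$. On the line it loses a constant factor, and a different estimator is needed.

\subsection{Contributions}

\begin{enumerate}[label=\textup{(\Roman*)}]
\item We prove that the minimax rate is $((m+\log n)/(an))^{1/b}$ for every $b>0$, $d\ge1$ and $m<n/2$. For $b\ge1$ or $d=1$, and $m\le\epsilon_0n$, we obtain the exact constant, including the transition at $m\asymp\log n$ (Theorem~\ref{thm:main}). We treat both an adversary who inserts points and one who also chooses which points to delete.
\item We give estimators attaining the constant. For $d\ge2$ a shifted nearest-neighbor distance suffices (Theorem~\ref{thm:shift}). For $d=1$ we estimate the ordered gaps of the support (Theorem~\ref{thm:line}).
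\item We show that MoMDist itself attains the minimax rate (Theorem~\ref{thm:mom}).
\item We construct an estimator that uses no information about $m$ and attains the minimax rate. For $d\ge2$ and $b\ge1$ it pays the smallest possible price for adaptation, which for inserted outliers is a factor of two (Theorem~\ref{thm:adapt}).
\end{enumerate}
When $b<1$ and $d\ge2$, we determine the constant only within a factor of two.

\subsection{Related Work}

The closest work is \citet{VSFK}, whose model we adopt. For clean data, the upper bound of \citet{CGLM} rests on a covering argument of \citet{CRC}. Their two-point lower bound for this class has order $n^{-1/b}$. \citet{BRSW} obtained a logarithm in a lower bound for homology inference from the coupon collector problem, and suggested that the idea should apply to persistence diagrams. Our lower bound combines that idea with the observation, used by \citet{CGR}, that contamination can make nearby distributions indistinguishable.

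The $k$-th nearest-neighbor distance is an established robust filter function. It underlies the distance-to-measure \citep{CCM}, and its sublevel sets form the multicover filtration \citep{Sheehy,EO}, whose stability was studied by \citet{BL}. Its maximum over the support is the $k$-coverage threshold. \citet{Penrose} proved strong laws for this threshold on smooth and polytopal domains, and our function $\lambda(k,L)$ is his $\hat H_k(L)$. Those results concern one statistic under a fixed density, and do not bound the risk of other estimators.

Among recent papers, \citet{MDa,MDb} analyze trimming and a Huberized distance-to-measure. Their population targets are the diagrams of a trimmed support and of a smoothed distance, rather than $\D[\X]$. \citet{RS} ask whether a given bar survives the deletion of points, and \citet{KR} study inference from degree-\v Cech complexes in the presence of outliers. We know of no earlier exact minimax constant for $\D[\X]$, even for $m=0$.

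Our adaptive estimator is an envelope of one-sided confidence bounds, in the spirit of \citet{Lepski} and \citet{Dumbgen}. The matching lower bound is a two-risk inequality of the kind used by \citet{BrownLow}. \citet{LG} study adaptation to contamination in density estimation.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:minimax} states the main theorem. Sections~\ref{sec:proposal} and~\ref{sec:stat} treat the optimal estimators, Section~\ref{sec:mom} treats MoMDist, and Section~\ref{sec:adapt} treats unknown $m$. The proofs are in Appendix~\ref{app:proofs} and use three lemmas from Appendix~\ref{app:tech}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notations}

We write $B(x,t)$ for a closed Euclidean ball. For a compact set $A$, $\ds_A$ is the distance to $A$ and $A(t)=\{\ds_A\le t\}$. The class $\mathcal P(a,b)$ consists of all Borel probability measures $P$ on $\R^d$ whose support $\X$ satisfies
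\begin{equation}\label{eq:standard}
P(B(x,t))\ge 1\wedge at^b\qquad\text{for all }x\in\X,\ t>0 .
\end{equation}
The same inequality then holds for open balls, and $\operatorname{diam}\X\le a^{-1/b}$.

Let $n\ge2$ and $0\le m<n/2$. We observe $\X_n=(X_1,\dots,X_n)$ in one of three settings.
\begin{description}
\item[Setting $\Set_0$ (no outliers).] The observations are i.i.d.\ from $P$.
\item[Setting $\Set_1$ (insertion).] For an unknown set $\mathcal O\subset[n]$ of size $m$, the points $(X_i)_{i\notin\mathcal O}$ are i.i.d.\ from $P$. The others are arbitrary and may depend on them.
\item[Setting $\Set_2$ (replacement).] An adversary inspects $n$ i.i.d.\ points from $P$, selects at most $m$ of them, and replaces these by arbitrary points.
\end{description}
Adversaries may randomize. Setting $\Set_1$ is that of \citet{VSFK}, and it is contained in $\Set_2$. We call the underlying i.i.d.\ points the \emph{reference sample}. We fix a set $I_0$ of $n-m$ indices at which the observation is an unaltered reference point, and call these observations \emph{inliers}. Put
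\[
(k_0,n_0)=(m,n),\qquad (k_1,n_1)=(m,n-m),\qquad (k_2,n_2)=(2m,n).
\]
The reference sample in $\Set_\iota$ has size $n_\iota$, and $n_\iota-k_\iota=n-2m$ for $\iota=1,2$.

For $k\ge0$ and $L>0$ let
\begin{equation}\label{eq:lambda}
\lambda(k,L)=\inf_{\theta>0}\frac{L+\theta k}{1-e^{-\theta}} .
\end{equation}
This is the root $\lambda>k$ of $\lambda-k-k\log(\lambda/k)=L$, with $\lambda(0,L)=L$. It satisfies $k+L\le\lambda(k,L)\le(\sqrt k+\sqrt L)^2$; see Lemma~\ref{lem:lambda}. Our results are expressed through the radii
\begin{equation}\label{eq:r}
r^\iota_{n,m}=\left(\frac{\lambda(k_\iota,L_n)}{a\,n_\iota}\right)^{1/b},\qquad\text{where}\quad L_n=\kappa\log n,\quad \kappa=1\wedge\frac db .
\end{equation}
Constants $c,C$ and those implied by $\asymp$ depend only on $b$ and $d$. Terms $o(1)$ refer to $n\to\infty$ with $b,d$ fixed, and are uniform in $a$ and in the stated range of $m$.

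\subsection{Persistence diagrams and the bottleneck distance}

Let $f:\R^d\to[0,\infty)$ be continuous and proper. The homology of its sublevel sets, with coefficients in a fixed field, is a q-tame persistence module in each degree \citep{CDGO}. We write $\D[f]$ for the resulting diagrams, in all degrees, and $\D[A]=\D[\ds_A]$. In one degree, the bottleneck distance is the infimum over matchings of the largest $\ell_\infty$ displacement, where points may be matched to the diagonal. We let $\W$ be its maximum over the degrees.

For a finite set $G$, the $f$-weighted filtration with power $1$ \citep{BCOS,Anai} consists of the unions $\bigcup_{z\in G}B(z,t-f(z))$. It is the sublevel filtration of
\[
f^G(y)=\min_{z\in G}\{f(z)+\|y-z\|\},
\]
and we write $\D[G,f]=\D[f^G]$. We use the following consequences of the stability and isometry theorems \citep{CEH,CDGO}.

\begin{proposition}\label{prop:stab}
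\begin{enumerate}
\item For $f,g$ as above, $\W(\D[f],\D[g])\le\|f-g\|_\infty$.
\item If $A,A'$ are compact and $\W(\D[A],\D[A'])<\varepsilon$, their modules are $\varepsilon$-interleaved. Hence, for every degree $p$ and every $t\ge0$,
\[
\operatorname{rank}\big(H_p(A(t))\to H_p(A(t+2\varepsilon))\big)\le\dim H_p(A'(t+\varepsilon)).
\]
\end{enumerate}
\end{proposition}

\section{Exact estimation thresholds under contamination}\label{sec:minimax}

For a diagram-valued estimator $\hD$, define
\[
R^\iota_{n,m}(\hD)=\sup\E\,\W\big(\hD,\D[\X]\big),\qquad \risk^\iota_{n,m}=\inf_{\hD}R^\iota_{n,m}(\hD).
\]
The supremum is over $P\in\mathcal P(a,b)$ and over the adversaries allowed in $\Set_\iota$. Put $\sigma=2^{-1/b}$ and
\[
\gamma=\begin{cases}1,& d\ge2\text{ and }b\ge1,\\[2pt] \max\{(2+\sigma)/4,\ \sigma\},&\text{otherwise.}\end{cases}
\]
In all cases $1/2<\gamma\le1$.

\begin{theorem}[Minimax risk]\label{thm:main}
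Let $a,b>0$, $d\ge1$ and $\iota\in\{1,2\}$.
\begin{enumerate}
\item For all $n\ge2$ and $0\le m<n/2$,
\[
\risk^\iota_{n,m}\asymp\left(\frac{m+\log n}{an}\right)^{1/b}.
\]
\item There is $\epsilon_0=\epsilon_0(b,d)>0$ such that the following holds uniformly over $0\le m\le\epsilon_0n$. If $b\ge1$ or $d=1$, then
\[
\risk^\iota_{n,m}=\Big(\frac\gamma2+o(1)\Big)\,r^\iota_{n,m}.
\]
If $b<1$ and $d\ge2$, then $\gamma/2-o(1)\le\risk^\iota_{n,m}/r^\iota_{n,m}\le1/2+o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} has the following consequences.
\begin{enumerate}
\item For $m\asymp n^\epsilon$ with $0<\epsilon<1$, the risk has order $n^{-(1-\epsilon)/b}$. This disproves the conjecture in \citet[Section~3]{VSFK}.
\item Let $d\ge2$ and $b\ge1$. If $m=o(\log n)$, both risks are asymptotic to $\frac12(\kappa\log n/(an))^{1/b}$, so the outliers have no first-order effect. If $\log n\ll m\le\epsilon_0n$, then
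\[
\risk^1_{n,m}\sim\frac12\Big(\frac{m}{a(n-m)}\Big)^{1/b},\qquad \risk^2_{n,m}\sim\frac12\Big(\frac{2m}{an}\Big)^{1/b}.
\]
For $d=b=1$ the same formulas hold with $5/16$ in place of $1/2$.
\item The exact formula needs some restriction on $m/n$. For $\gamma=1$ and $m\sim n/2$ it would give $a^{-1/b}/2$. But by Jung's theorem $\X(t)$ is star-shaped for $t\ge a^{-1/b}/\sqrt2$, so the constant estimator $\{(0,\infty)\}$ has risk at most $a^{-1/b}/(2\sqrt2)$.
\end{enumerate}
\end{remark}

The lower bounds, including the one for adaptation, come from a single inequality.

\begin{theorem}[Two-risk lower bound]\label{thm:lower}
Let $a,b>0$ and $d\ge1$. There is $\epsilon_0=\epsilon_0(b,d)>0$ such that, for $\iota\in\{0,1,2\}$ and uniformly over $0\le m\le\epsilon_0n$,
\[
\inf_{\hD}\big\{R^\iota_{n,m}(\hD)+R^1_{n,m}(\hD)\big\}\ge(\gamma-o(1))\,r^\iota_{n,m}.
\]
\end{theorem}

For $d\ge2$ and $b\ge1$, the hard distributions are supported on many small loops. Each loop contains a straight segment of length $2r$ and mass $ar^b$, the least that \eqref{eq:standard} permits. Deleting one segment delays the birth of its loop from $0$ to $r$, and the bar is too long to be matched cheaply to the diagonal. When $r$ is slightly below $r^\iota_{n,m}$, a missing segment filled with outliers cannot be distinguished from a genuine segment that happens to be poorly sampled.

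\section{A shifted nearest-neighbor distance function}\label{sec:proposal}

\begin{definition}
Let $\ds_{(j)}(y)$ be the $j$-th smallest of the numbers $\|y-X_i\|$, $i\in[n]$. For $\rho\ge0$, the \emph{shifted distance function} is
\[
f_{m,\rho}=\big(\ds_{(m+1)}-\rho/2\big)_+ .
\]
\end{definition}

These functions are $1$-Lipschitz and proper. For $k$ smaller than the size of the reference sample, let $\Delta_k$ be the least $t$ such that every ball $B(x,t)$ with $x\in\X$ contains more than $k$ reference points, counted with multiplicity. The next lemma shows that the error of $\ds_{(m+1)}$ has a known sign, which is why the shift can halve it.

\begin{lemma}\label{lem:sandwich}
In $\Set_\iota$ with $\iota\in\{1,2\}$, almost surely $\dx\le\ds_{(m+1)}\le\dx+\Delta_{k_\iota}$. Consequently
\[
\|f_{m,\rho}-\dx\|_\infty\le\rho/2+(\Delta_{k_\iota}-\rho)_+ .
\]
\end{lemma}

\subsection{Computational considerations}

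The diagram of $\ds_{(m+1)}$ can be computed exactly from a higher-order Delaunay mosaic \citep{EO}. Alternatively, an ordinary weighted filtration gives nearly the same accuracy. If $\|f-\dx\|_\infty\le\varepsilon$ and $\X\subset G(s)$, the triangle inequality gives $\dx-\varepsilon\le f^G\le\dx+\varepsilon+2s$. For $0<\eta<1$ and $\rho>0$, let $G$ consist of the points of the grid of mesh $\eta\rho/\sqrt d$ within distance $3\rho$ of an observation. Then $|G|\le C\eta^{-d}n$, and on the event $\Delta_{k_\iota}\le\rho$ the diagram $\D[G,f_{m,\rho}]$ has error at most $(1/2+\eta)\rho$.

\section{Statistical properties of the optimal estimators}\label{sec:stat}

\begin{theorem}[Shifted filtration]\label{thm:shift}
Let $a,b>0$, $d\ge1$, $0\le m<n/2$ and $\iota\in\{1,2\}$. With $r=r^\iota_{n,m}$,
\[
R^\iota_{n,m}\big(\D[f_{m,r}]\big)\le\Big(\frac12+\frac{C}{(\log n)^{1\wedge(1/b)}}\Big)\,r .
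\]
Moreover, for $\delta\in(0,1)$ and
\[
\rho=\left(\frac{\lambda\big(k_\iota,L_n+\log(3^d/\delta)\big)}{a\,n_\iota}\right)^{1/b}+(an)^{-1/b},
\]
we have $\W(\D[f_{m,\rho}],\D[\X])\le\rho/2$ with probability at least $1-\delta$ in $\Set_\iota$.
\end{theorem}

On the line there are no loops, and a missing segment can only create or lengthen a bar born at time $0$. This allows a smaller constant.

\begin{theorem}[The real line]\label{thm:line}
Let $d=1$, $a,b>0$ and $\iota\in\{1,2\}$. Uniformly over $0\le m<n/2$,
\[
\risk^\iota_{n,m}\le(\gamma/2+o(1))\,r^\iota_{n,m}.
\]
\end{theorem}

\begin{remark}
The estimator for Theorem~\ref{thm:line} is given in Appendix~\ref{pf:line}. When it is unsure whether a short bar is present, it reports a point halfway between that bar and the diagonal. Its definition involves a search over subsets of the data, and we make no claim about its running time.
\end{remark}

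\section{Statistical properties of MoMDist}\label{sec:mom}

Fix disjoint blocks $S_1,\dots,S_Q\subset[n]$ of size $\lfloor n/Q\rfloor$, which the adversary may know. The MoMDist function of \citet{VSFK} is
\[
\dnq(y)=\operatorname{median}\Big\{\min_{i\in S_q}\|y-X_i\|:q\in[Q]\Big\}.
\]

\begin{theorem}[MoMDist is rate optimal]\label{thm:mom}
Let $P\in\mathcal P(a,b)$, $2m<Q\le n$ and $\delta\in(0,1)$, and put
\[
t=\left(\frac{16\,(Q+\log(n/\delta))}{an}\right)^{1/b}.
\]
In $\Set_2$, and hence in $\Set_1$, with probability at least $1-\delta$,
\[
\W(\D[\dnq],\D[\X])\le3t\qquad\text{and}\qquad\W(\D[\X_n,\dnq],\D[\X])\le6t .
\]
Both estimators therefore have risk at most $C((Q+\log n)/(an))^{1/b}$, with $C$ depending only on $b$.
\end{theorem}

\begin{remark}
The bounds in \citet[Sections~5 and~6]{VSFK} contain the term
\[
\left(\frac{Q\log(n/Q)}{an}+\frac{4Q\log(1/\delta)}{a(Q-2m)n}\right)^{1/b},\qquad \delta\le e^{-(1+b)Q}.
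\]
Theorem~\ref{thm:mom} replaces the product $Q\log(n/Q)$ by the sum $Q+\log n$. It also removes the factor $Q/(Q-2m)$ and the restriction on $\delta$. Every $Q>2m$ with $Q=O(m+\log n)$ is rate optimal, including $Q=2m+1$, and no knowledge of $(a,b)$ is needed.
\end{remark}

\section{Auto-tuning when $m$ is unknown}\label{sec:adapt}

The Lepski procedure in \citet[Section~8]{VSFK} takes $(a,b)$ and a bound $m_{\max}\ge m$ as input, and the rate stated there is $(m_{\max}\log n/n)^{1/b}$. The following estimator uses only $(a,b)$. Put $\beta=2+1/b$ and
\[
\pi_j=\left(\frac{\lambda\big(j,L_n+\beta\log(j+1)\big)}{an}\right)^{1/b}+(an)^{-1/b}.
\]
Let $\chi=1$ if $b\ge1$ and $\chi=2$ if $b<1$, and define
\[
f^\star=\max_{0\le j<n/2}\big(\ds_{(j+1)}-\pi_{\chi j}\big)_+ .
\]

\begin{theorem}[Exact price of adaptation]\label{thm:adapt}
\begin{enumerate}
\item Uniformly over $0\le m<n/2$, the risk $R^2_{n,m}(\D[f^\star])$ is at most $(1+o(1))\,r^0_{n,m}$ if $b\ge1$, and at most $(1+o(1))\,r^2_{n,m}$ if $b<1$.
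\item Let $d\ge2$, $b\ge1$ and $\log n\ll m\le\epsilon_0n$. Any estimator with $R^0_{n,0}(\hD)=O((\log n/(an))^{1/b})$ satisfies $R^1_{n,m}(\hD)\ge(1-o(1))\,r^0_{n,m}$.
\item For $d\ge2$ and $b\ge1$,
\[
\lim_{n\to\infty}\ \inf_{\hD}\ \max_{0\le m\le\epsilon_0n}\ \frac{R^1_{n,m}(\hD)}{\risk^1_{n,m}}=2,
\]
and $\D[f^\star]$ attains this limit.
\end{enumerate}
\end{theorem}

\begin{remark}
We add two comments on Theorem~\ref{thm:adapt}.
\begin{enumerate}
\item In the range of part (ii), $\D[f^\star]$ is asymptotically best in both $\Set_1$ and $\Set_2$ among all estimators that are rate optimal on clean data.
\item No estimator adapts to both $m$ and $b$. Take $b'>b$, $m=\lfloor\sqrt n\rfloor$, $w=m/(2n)$ and a point $x$ with $\|x\|=(w/a)^{1/b'}$. Then $(1-w)\delta_0+w\delta_x\in\mathcal P(a,b')$. With probability at least $1/2$, a clean sample from this measure has at most $m$ points at $x$, and so is also a contaminated sample from $\delta_0\in\mathcal P(a,b)$. The two diagrams are $\|x\|/4$ apart. The two risks therefore sum to at least $\|x\|/8$, which is of larger order than either minimax rate.
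\end{enumerate}
\end{remark}

\section{Conclusion \& Discussion}

In the minimax rate, the effects of sampling and contamination add. In the exact risk they combine through the Poisson large-deviation threshold $\lambda$, and the topology enters only through the constant $\gamma$.

We have not determined the exact constant when $m/n$ exceeds $\epsilon_0$, where the diameter of the support eventually matters. Nor have we determined it when $b<1$ and $d\ge2$. In that case the support contains no segment, so the loop construction is unavailable. Theorem~\ref{thm:main} gives the rate in both cases.

\appendix

\section{Proofs}\label{app:proofs}

\textbf{Notation.} Multiplying the data by $a^{1/b}$ reduces every statement to the case $a=1$, which we assume in both appendices. Thus $\operatorname{diam}\X\le1$. When $\iota$ is fixed we write $k=k_\iota$, $n'=n_\iota$ and $r=r^\iota_{n,m}$.

\subsection{Proof of Theorem~\ref{thm:main}}

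For $\iota\in\{1,2\}$ we have $R^1_{n,m}\le R^\iota_{n,m}$. Theorem~\ref{thm:lower} therefore gives $\risk^\iota_{n,m}\ge(\gamma/2-o(1))r$ for $m\le\epsilon_0n$. Together with Theorems~\ref{thm:shift} and~\ref{thm:line}, this proves (ii).

Since $r\asymp((m+\log n)/n)^{1/b}$, Theorem~\ref{thm:shift} gives the upper bound in (i). For large $n$, the lower bound follows from (ii) when $m\le\epsilon_0n$. It extends to $m>\epsilon_0n$ because the risk is nondecreasing in $m$. For the finitely many remaining $n$, apply \eqref{eq:tworisk} below with $w=w_0\wedge(4n)^{-1}$. There $q\ge3/4$, so the risk is bounded below by a positive constant.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

For $0<w\le w_0$, take the measures $P_0,\dots,P_N$, their supports $\X_0,\dots,\X_N$, and the sets $\sF_1,\dots,\sF_N$ from Lemma~\ref{lem:cells}. For $\xi\sim P_0^{\otimes n'}$, let $Z_j$ count the points of $\xi$ in $\sF_j$, so that $Z_j\sim\operatorname{Bin}(n',w)$. Put
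\[
q=\pr(Z_1\le k),\qquad T=\#\{j:Z_j\le k\}.
\]

\textbf{1. Two close laws.} We define two laws for a pair $(\xi,J)$.
\begin{itemize}
\item Under $\mathbb A$, draw $\xi\sim P_0^{\otimes n'}$. Then draw $J$ uniformly from $\{j:Z_j\le k\}$, or from $[N]$ if $T=0$.
\item Under $\mathbb B$, draw $J$ uniformly from $[N]$. Then draw $\xi$ from $P_0^{\otimes n'}$ conditioned on $Z_J\le k$.
\end{itemize}
With respect to the product of $P_0^{\otimes n'}$ and counting measure, $\mathbb B$ has density $\mathbf 1\{Z_j\le k\}/(Nq)$. On $\{T\ge1\}$, $\mathbb A$ has density $\mathbf 1\{Z_j\le k\}/T$. For $i\ne j$, the probability $\pr(Z_i\le k\mid Z_j=z)$ is nondecreasing in $z$. The indicators in $T$ thus have nonpositive covariances, and $\operatorname{Var}T\le Nq(1-q)$. Since $\E T=Nq$,
\[
\operatorname{TV}(\mathbb A,\mathbb B)=\E\Big(\frac{T}{Nq}-1\Big)_+\le\sqrt{\frac{1-q}{Nq}} .
\]

\textbf{2. The adversaries.} Produce $n$ observations from $(\xi,J)$ by the following rule, which is the same under both laws.
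\begin{itemize}
\item If $\iota=0$, output $\xi$.
\item If $\iota=1$, append $m$ independent draws from $P_J$.
\item If $\iota=2$, replace the first $m\wedge Z_J$ points of $\xi$ in $\sF_J$ by independent draws from $P_J$.
\end{itemize}
Under $\mathbb A$, the data follow $\Set_\iota$ with distribution $P_0$.

Under $\mathbb B$, condition on $J=j$ and on the set $\{i:\xi_i\in\sF_j\}$, which has at most $k$ elements. The other points of $\xi$ are then i.i.d.\ from $P_0(\,\cdot\mid\sF_j^c)=P_j$. After the rule is applied, at most $m$ observations lie in $\sF_j$. Their positions are fixed by the conditioning, and all other observations are i.i.d.\ from $P_j$. Conditionally, the data therefore follow $\Set_1$ with distribution $P_j$.

By Lemma~\ref{lem:cells}, $\W(\hD,\D[\X_0])+\W(\hD,\D[\X_J])\ge\gamma w^{1/b}$ for every outcome. Integrating against the minimum of the two joint laws of the data and $J$ gives
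\begin{equation}\label{eq:tworisk}
R^\iota_{n,m}(\hD)+R^1_{n,m}(\hD)\ge\gamma w^{1/b}\left(1-\sqrt{\frac{1-q}{Nq}}\right).
\end{equation}

\textbf{3. The choice of $w$.} Fix $\eta\in(0,1)$ and let $w=(1-\eta)\lambda(k,L_n)/n'=(1-\eta)r^b$. Then $w\le(8m+4L_n)/n$. With $\epsilon_0=w_0/16$, we have $w\le w_0$ for large $n$ and all $m\le\epsilon_0n$.

We show that $(1-q)/(Nq)\to0$ along any sequence $m=m_n\le\epsilon_0n$. By passing to subsequences, we may assume that either $k/\log n\to\infty$ or $k=O(\log n)$.

In the first case $\lambda(k,L_n)\sim k$, so eventually $n'w\le(1-\eta/2)k$. Chebyshev's inequality gives $q\to1$, which suffices because $N\ge1$.

In the second case $w=O(\log n/n)$, so $N\ge cw^{-\kappa}\ge e^{(1-o(1))L_n}$. Put $z=k\vee n'w=O(\log n)$, and let $h$ be as in Lemma~\ref{lem:lambda}. By stochastic monotonicity of the binomial law and the bound $k!\le e\sqrt{k+1}\,(k/e)^k$,
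\[
q\ge\pr\{\operatorname{Bin}(n',z/n')=k\}=(1+o(1))\frac{e^{-z}z^k}{k!}\ge(1+o(1))\frac{e^{-h(k,z)}}{e\sqrt{k+1}} .
\]
If $z=k$ then $h(k,z)=0$. Otherwise Lemma~\ref{lem:lambda}(iii) gives $h(k,z)\le(1-\eta)L_n$. Hence $Nq\ge e^{(\eta-o(1))L_n}\to\infty$.

The right side of \eqref{eq:tworisk} is thus $(1-o(1))\gamma(1-\eta)^{1/b}r$, uniformly in $m$. Letting $\eta\downarrow0$ completes the proof.\qed

\subsection{Proofs of Lemma~\ref{lem:sandwich} and Theorem~\ref{thm:shift}}

One of the $m+1$ observations nearest to $y$ is an inlier, and so lies in $\X$. Hence $\ds_{(m+1)}(y)\ge\dx(y)$.

For $x\in\X$, the ball $B(x,\Delta_k)$ contains at least $k+1$ reference points. Only $n'-(n-m)=k-m$ reference points are not inliers, so $\ds_{(m+1)}(x)\le\Delta_k$. The Lipschitz property gives $\ds_{(m+1)}\le\dx+\Delta_k$ everywhere. Thus $\ds_{(m+1)}-\rho/2-\dx$ takes values in $[-\rho/2,\Delta_k-\rho/2]$. Taking the positive part of $\ds_{(m+1)}-\rho/2$ does not increase its distance from $\dx\ge0$. This proves the lemma.

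The two assertions of the theorem follow from the lemma, Proposition~\ref{prop:stab}(i), and parts (iii) and (ii) of Lemma~\ref{lem:cover}, respectively.\qed

\subsection{Proof of Theorem~\ref{thm:line}}\label{pf:line}

A \emph{gap} of a compact set $Y\subset\R$ is a bounded component of $\R\setminus Y$. Let $\ell_i(Y)$ be half the length of its $i$-th longest gap, or $0$ if it has fewer than $i$ gaps. The diagram $\D[Y]$ consists of $(0,\infty)$ and the points $(0,\ell_i(Y))$, all in degree $0$. Fix $\eta\in(0,1/2)$ and put
\[
w=\frac{1+\eta}{1-\eta}\,r^b,\qquad\rho=w^{1/b},\qquad g=\gamma\rho .
\]
Note that $4g\ge(2+\sigma)\rho>2\rho$. We use the following observation.
\begin{itemize}
\item[(O)] If $A\subset Y\subset A(\rho)$ are nonempty and compact, the gaps of $Y$ longer than $2\rho$ lie in distinct gaps of $A$.
\end{itemize}
Indeed, such a gap lies in a component of $\R\setminus A$. This component is a bounded interval $(x,y)$, because $Y\subset[\min A-\rho,\max A+\rho]$. The endpoints of the gap belong to $[x,x+\rho]\cup[y-\rho,y]$, so the gap contains the midpoint of $(x,y)$. Two gaps cannot both do so.

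\textbf{1. A likely event.} Let $\mathcal E$ be the event that both of the following hold:
\begin{enumerate}[label=(\alph*)]
\item $\Delta_k\le\rho$;
\item every bounded open interval that has $P$-mass at least $w$ and contains a gap of $\X$ longer than $\sigma\rho$ contains more than $k$ reference points.
\end{enumerate}
We claim that $\pr(\mathcal E^c)\to0$ uniformly in $P$ and $m$. For (a), apply Markov's inequality to Lemma~\ref{lem:cover}(iii).

For (b), note that $\sigma\rho\ge n^{-1/b}$ once $L_n\ge2$. Applying Lemma~\ref{lem:cover}(i) to left endpoints shows that $\X$ has at most $3e^{L_n}$ gaps longer than $\sigma\rho$. Let $H$ be the distribution function of $P$, and represent the reference points as $H^{-1}(U_i)$ with $U_i$ i.i.d.\ uniform on $(0,1)$.

Suppose that $(x,y)$ has mass at least $w$ and contains the gap $(u_1,u_2)$. The interval $(H(x),H(y-))$ is mapped into $(x,y)$ by $H^{-1}$. It has length at least $w$, and its closure contains $H(u_1)$. It therefore contains $(\alpha,\alpha+w)$ for some $\alpha\in[H(u_1)-w,H(u_1)]$. Hence it contains an open interval of length $(1-\eta)w$ with left endpoint $H(u_1)-j\eta w$, for some integer $0\le j\le1/\eta$.

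There are at most $3(1+1/\eta)e^{L_n}$ such test intervals inside $(0,1)$. Each has expected count $(1+\eta)\lambda(k,L_n)\ge\lambda(k,(1+\eta)L_n)$. By Lemma~\ref{lem:lambda}(ii), (b) fails with probability at most $3(1+1/\eta)e^{-\eta L_n}\to0$.

\textbf{2. Long empirical gaps are nearly true gaps.} Work on $\mathcal E$, and let $A$ be the set formed by any $n'-k$ or more of the reference points. By (a), $A\subset\X\subset A(\rho)$. We claim that
\begin{equation}\label{eq:gap}
\text{every gap $(x,y)$ of $A$ with $y-x>4g$ contains a gap of $\X$ of length at least $y-x-2g$.}
\end{equation}
The midpoint of $(x,y)$ lies in a gap $(u_1,u_2)$ of $\X$. Put $e_1=u_1-x$, $e_2=y-u_2$ and $s=u_2-u_1$. Then $0\le e_1,e_2\le\rho$, so $s>4g-2\rho\ge\sigma\rho$. The interval $(x,y)$ contains at most $k$ reference points, so its mass is less than $w$ by (b).

Let $t_i=e_i\wedge s$. The open interval of radius $t_1$ about $u_1$ meets $\X$ only in $(x,u_1]$. The one of radius $t_2$ about $u_2$ meets $\X$ only in $[u_2,y)$. By \eqref{eq:standard},
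\[
t_1^b+t_2^b<\rho^b,\qquad\text{and hence}\qquad t_1+t_2<\tau\rho,\quad\text{where }\tau=1\vee2\sigma .
\]
The last step uses convexity of $t^b$ if $b\ge1$, and subadditivity if $b<1$. Note that $\tau\le1+\sigma$ and $\tau\le2\gamma$.

By symmetry assume $e_1\le e_2$. If $s\le e_1$, then $2s^b<\rho^b$, contradicting $s>\sigma\rho$. If $e_1<s\le e_2$, then $y-x=t_1+t_2+e_2<(2+\sigma)\rho\le4g$, again a contradiction. So $s>e_2$, and $y-x-s=t_1+t_2<2g$. This proves \eqref{eq:gap}.

\textbf{3. Bounds on the ordered gaps.} Write $Y_I=\{X_i:i\in I\}$. Call $I\subset[n]$ \emph{admissible} if $|I|=n-m$ and $Y_I\subset Y_{I'}(\rho)$ for every $I'\subset I$ with $|I'|\ge n-2m$. Let $\hat\ell_i$ be the maximum of $\ell_i(Y_I)$ over admissible $I$, or $0$ if there is none. Write $\ell_i=\ell_i(\X)$.

On $\mathcal E$ the set $I_0$ is admissible, because $n-2m=n'-k$. Applying (O) to $Y_{I_0}\subset\X$ shows that
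\begin{equation}\label{eq:ell1}
\ell_i\le\hat\ell_i\vee\rho .
\end{equation}
Suppose that $\hat\ell_i>2g$, with the maximum attained at $I$. Put $A=Y_{I\cap I_0}$, and note that $|I\cap I_0|\ge n-2m$. By (O) for $A\subset Y_I$, the set $A$ has $i$ gaps of length at least $2\hat\ell_i$. Applying \eqref{eq:gap} to each of them gives
\begin{equation}\label{eq:ell2}
\hat\ell_i-g\le\ell_i\le\hat\ell_i\qquad\text{whenever }\hat\ell_i>2g .
\end{equation}

\textbf{4. The estimator.} Let $\widetilde\D$ be the degree-$0$ diagram containing $(0,\infty)$ and, for each $1\le i\le1/g$, the point
\[
(0,\hat\ell_i-g/2)\ \text{ if }\hat\ell_i>2g,\qquad\qquad(g/2,\,3g/2)\ \text{ otherwise.}
\]
On $\mathcal E$ we match $\widetilde\D$ to $\D[\X]$ at cost at most $g/2$. A point of the first kind is matched to $(0,\ell_i)$, using \eqref{eq:ell2}. For a point of the second kind, \eqref{eq:ell1} gives $\ell_i\le2g$. If $\ell_i\ge g$, match it to $(0,\ell_i)$; otherwise send both points to the diagonal. For $i>1/g$ we have $\ell_i\le1/(2i)<g$, and we send $(0,\ell_i)$ to the diagonal.

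To control the loss off $\mathcal E$, output $\widetilde\D$ if $\W(\widetilde\D,\D[f_{m,r}])\le2\rho$, and output $\D[f_{m,r}]$ otherwise. On $\mathcal E$ both diagrams are within $\rho$ of $\D[\X]$, so the output is $\widetilde\D$. In all cases Lemma~\ref{lem:sandwich} bounds the loss by $3\rho+(\Delta_k-r)_+$. The risk is therefore at most
\[
\frac g2+3\rho\,\pr(\mathcal E^c)+\E(\Delta_k-r)_+=\left(\frac\gamma2\Big(\frac{1+\eta}{1-\eta}\Big)^{1/b}+o(1)\right)r .
\]
Letting $\eta\downarrow0$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:mom}}

\textbf{1. Reduction to the support.} A median of $1$-Lipschitz functions is $1$-Lipschitz. For any $y$, at least $Q/2>m$ blocks have a point within distance $\dnq(y)$ of $y$, and one of these blocks is unaltered. So some observation lying in $\X$ is within $\dnq(y)$ of $y$. With $\Lambda=\sup_{\X}\dnq$, it follows that
\[
\dx\le\dnq\le\dx+\Lambda,\qquad\qquad\dx\le(\dnq)^{\X_n}\le\dx+2\Lambda .
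\]
For the last inequality at $y$, take the point of $\X$ nearest to $y$ and then an observation in $\X$ within $\Lambda$ of it. That observation has weight at most $\Lambda$. By Proposition~\ref{prop:stab}(i), it suffices to show that $\pr(\Lambda>3t)\le\delta$.

Put $p=t^b$. More than half of the blocks are unaltered, so $\Lambda\le\operatorname{diam}\X\le1$. We may therefore assume $p<1$.

\textbf{2. A pointwise bound.} Fix $x\in\X$. Call a block \emph{poor} if, before contamination, at most one of its points lies in $B(x,t)$. The blocks are poor independently. If $Z$ is the count in one block, that block is poor with probability at most $2\,\E2^{-Z}\le2e^{-p\lfloor n/Q\rfloor/2}$.

If $\dnq(x)>t$, at least $Q/2$ blocks have no point in $B(x,t)$ after contamination. Emptying a block that is not poor takes at least two replacements. So at least $Q/2-m/2>Q/4$ blocks are poor. Since $Q\lfloor n/Q\rfloor\ge n/2$ and $2^{5/4}<e$,
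\[
\pr(\dnq(x)>t)\le2^Q\big(2e^{-p\lfloor n/Q\rfloor/2}\big)^{Q/4}\le e^{Q-np/16}=\delta/n .
\]

\textbf{3. A union bound.} A maximal subset of $\X$ with pairwise distances exceeding $2t$ has at most $1/p\le n$ points, by \eqref{eq:standard}. With probability at least $1-\delta$, $\dnq\le t$ on this subset, and then $\Lambda\le3t$. Integrating the tail bound gives the bound on the risk.\qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

\textbf{Part (i).} Let $\Xi=\max_{0\le j<n}(\Delta_j-\pi_j)_+$. Lemma~\ref{lem:lambda}(i) gives $\pi_j\le C(j+1)^{1/b}\pi_0$. By Lemma~\ref{lem:cover}(ii) with $v=\beta\log(j+1)$,
\[
\E\,\Xi\le\frac{C\pi_0}{\log n}\sum_{j\ge0}(j+1)^{1/b-\beta}=o(\pi_0).
\]

We next check that
\begin{equation}\label{eq:subadd}
\pi_{j+m}\le\pi_{\chi j}+\pi_{\chi m}.
\end{equation}
If $\chi=2$, this holds because $\pi$ is nondecreasing. If $\chi=1$, the function $j\mapsto\lambda(j,L_n+\beta\log(j+1))$ is concave and nonnegative on $[0,\infty)$ by Lemma~\ref{lem:lambda}(i), and hence subadditive. Raising it to the power $1/b\le1$ and adding a positive constant preserve subadditivity.

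For $j<n/2$ and $x\in\X$, the ball $B(x,\Delta_{j+m})$ retains at least $j+1$ points after contamination. Hence
\[
\ds_{(j+1)}-\pi_{\chi j}\le\dx+\Delta_{j+m}-\pi_{\chi j}\le\dx+\pi_{\chi m}+\Xi
\]
by \eqref{eq:subadd}. In the other direction, the term $j=m$ and Lemma~\ref{lem:sandwich} give $f^\star\ge\dx-\pi_{\chi m}$. So $\|f^\star-\dx\|_\infty\le\pi_{\chi m}+\Xi$, and the risk is at most $(1+o(1))\pi_{\chi m}$.

It remains to see that $\pi_j=(1+o(1))(\lambda(j,L_n)/n)^{1/b}$ uniformly in $j$. The term $n^{-1/b}$ is negligible because $\lambda(j,L_n)\ge L_n$. For $j\le L_n^2$, the term $\beta\log(j+1)$ changes $\lambda$ by a factor of at most $1+\beta\log(L_n^2+1)/L_n$. For $j>L_n^2$, both values of $\lambda$ are $(1+o(1))j$. These facts follow from Lemma~\ref{lem:lambda}(i).

\textbf{Part (ii).} Here $R^0_{n,m}(\hD)=R^0_{n,0}(\hD)=o(r^0_{n,m})$. Apply Theorem~\ref{thm:lower} with $\iota=0$ and $\gamma=1$.

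\textbf{Part (iii).} The upper bound follows from part (i), Theorem~\ref{thm:main}(ii) and $r^0_{n,m}\le r^1_{n,m}$. Conversely, let $A$ be the maximal risk ratio of an estimator $\hD$, and take $m=\lfloor\sqrt n\rfloor$. Theorems~\ref{thm:lower} and~\ref{thm:main} give
\[
(1-o(1))\,r^0_{n,m}\le R^1_{n,0}(\hD)+R^1_{n,m}(\hD)\le A\big(\risk^1_{n,0}+\risk^1_{n,m}\big)=A\big(\tfrac12+o(1)\big)r^0_{n,m}.
\]
Hence $A\ge2-o(1)$.\qed

\section{Technical Lemmas for Appendix~\ref{app:proofs}}\label{app:tech}

\begin{lemma}[The threshold function]\label{lem:lambda}
Let $h(k,z)=\sup_{\theta>0}\{z(1-e^{-\theta})-\theta k\}$. For $z\ge k$ this equals $z-k-k\log(z/k)$, read as $z$ when $k=0$.
\begin{enumerate}
\item The function $\lambda$ is jointly concave and nondecreasing in each argument. For $u\ge0$,
\[
k+L\le\lambda(k,L)\le(\sqrt k+\sqrt L)^2,\qquad\lambda(k,L+u)\le(1+u/L)\,\lambda(k,L).
\]
\item If $Z$ is binomial with mean at least $\lambda(k,L)$, then $\pr(Z\le k)\le e^{-L}$.
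\item If $0\le\eta<1$ and $0\le z\le(1-\eta)\lambda(k,L)$, then $h(k,z)\le(1-\eta)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:lambda}, $\lambda$ is an infimum of linear functions with positive coefficients. This gives concavity, monotonicity and the last inequality. The other two bounds follow from $\theta/(1+\theta)\le1-e^{-\theta}\le1\wedge\theta$.

(ii) If $Z$ has mean $z$, then $\pr(Z\le k)\le\inf_\theta e^{\theta k}\E e^{-\theta Z}\le e^{-h(k,z)}$. By \eqref{eq:lambda}, $h(k,z)>L$ for $z>\lambda(k,L)$. The case $z=\lambda(k,L)$ follows by continuity of $h$.

(iii) For every $\theta>0$ we have $z(1-e^{-\theta})\le(1-\eta)(L+\theta k)\le(1-\eta)L+\theta k$.
\end{proof}

The next lemma is the usual covering argument. The net is much finer than the radius being estimated, so no constant factor is lost.

\begin{lemma}[Coverage]\label{lem:cover}
Let $P\in\mathcal P(1,b)$, let the reference sample have size $n'$, and let $0\le k<n'\le n$. For $v\ge0$ put $\rho_v=(\lambda(k,L_n+v)/n')^{1/b}+n^{-1/b}$.
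\begin{enumerate}
\item A subset of $\X$ with pairwise distances exceeding $n^{-1/b}$ has at most $3^de^{L_n}$ points.
\item $\pr(\Delta_k>\rho_v)\le3^de^{-v}$ and $\E(\Delta_k-\rho_v)_+\le Ce^{-v}\rho_v/\log n$.
\item With $r=(\lambda(k,L_n)/n')^{1/b}$, we have $\E(\Delta_k-r)_+\le Cr/(\log n)^{1\wedge(1/b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The balls of radius $n^{-1/b}/2$ about the points are disjoint. Comparing masses bounds their number by $2^bn$. Comparing volumes, with $\operatorname{diam}\X\le1$, bounds it by $3^dn^{d/b}$. Use the first bound if $b\le d$ and the second otherwise.

(ii) Put $t=\rho_v-n^{-1/b}$. If $t\ge1$, then $\Delta_k\le1\le\rho_v$. Otherwise take a maximal set as in (i). By Lemma~\ref{lem:lambda}(ii), the ball of radius $t$ about any one of its points contains at most $k$ reference points with probability at most $e^{-L_n-v}$. If none of these events occurs, then $\Delta_k\le\rho_v$. A union bound proves the tail estimate.

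By Lemma~\ref{lem:lambda}(i), $\rho_{v+u}\le\rho_v(1+u/L_n)^{1/b}$. Since $L_n\ge\kappa\log2$,
\[
\E(\Delta_k-\rho_v)_+\le\frac{3^de^{-v}\rho_v}{bL_n}\int_0^\infty e^{-u}(1+u/L_n)^{1/b-1}\,du\le\frac{Ce^{-v}\rho_v}{\log n}.
\]

(iii) Take $v=0$ and use $\rho_0-r=n^{-1/b}\le rL_n^{-1/b}$.
\end{proof}

\begin{lemma}[Least favorable distributions]\label{lem:cells}
There are $w_0\in(0,1/2]$ and $c>0$, depending only on $b$ and $d$, with the following property. For every $0<w\le w_0$ there exist an integer $N\ge1\vee cw^{-\kappa}$, a probability measure $P_0$, and disjoint Borel sets $\sF_1,\dots,\sF_N$ of $P_0$-mass $w$ each, such that:
\begin{enumerate}
\item $P_0$ and all the measures $P_j=P_0(\,\cdot\mid\sF_j^c)$ belong to $\mathcal P(1,b)$;
\item their supports satisfy $\W(\D[\X_0],\D[\X_j])\ge\gamma w^{1/b}$ for every $j\in[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1. One cell.} We construct a compact \emph{core} $\sC$ and a disjoint \emph{filler} $\sF$, carrying probability measures $\mu$ and $\nu$ respectively. Their union, the \emph{cell}, is compact and has diameter at most $12$. For some $M=M(b)\ge1$ and all $0<t\le12$, they will satisfy
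\begin{equation}\label{eq:cell}
M\mu(B(x,t))\ge t^b\quad(x\in\sC),\qquad\qquad(M\mu+\nu)(B(x,t))\ge t^b\quad(x\in\sF).
\end{equation}

\emph{The loop cell, for $d\ge2$ and $b\ge1$.} In a coordinate plane, let $\Gamma$ be the boundary of $[-4,4]\times[0,8]$. Put $\sF=(-1,1)\times\{0\}$ and $\sC=\Gamma\setminus\sF$, and let $\mu,\nu$ be normalized length. The core is an arc of length $30$. For $x\in\sC$ we thus have $\mu(B(x,t))\ge t/30$, while $t^b\le12^{b-1}t$. For $x\in\sF$, the ball contains an arc of $\Gamma$ of length $2t$, of which at least $2(t-1)_+$ lies in $\sC$. So for $M\ge15$,
\[
(M\mu+\nu)(B(x,t))\ge t+(M/15-1)(t-1)_+ .
\]
Since $t^b\le t+b\,12^{b-1}(t-1)_+$ on $(0,12]$, \eqref{eq:cell} holds for large $M$.

\emph{The linear cells, in all other cases.} On a coordinate axis take $\sC=\{0,4\gamma\}$ and
\[
\sF=\{1,1+\sigma\}\ \text{ if }4\gamma=2+\sigma,\qquad\qquad\sF=\{\sigma,3\sigma\}\ \text{ otherwise (so that $\gamma=\sigma$)}.
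\]
Let $\mu,\nu$ be uniform and $M=2\cdot12^b$. Any ball that meets $\sC$ satisfies \eqref{eq:cell}. Consider a ball of radius $t$ that is centered in $\sF$ and misses $\sC$. If $t<\sigma$, its $\nu$-mass is at least $1/2>t^b$. Otherwise we are in the first case with $\sigma\le t<1$, and its $\nu$-mass is $1>t^b$. In both cases every gap of $\sC\cup\sF$ has length at most $2\gamma$.

\textbf{2. Many cells.} Put
\[
c_1=12+20\sqrt d,\qquad w_0=\frac1{2(M\vee c_1^b)},\qquad K=\big\lfloor(w_0/w)^{1/(b\vee d)}\big\rfloor,\qquad N=K^d .
\]
Then $N\ge1\vee2^{-d}(w_0/w)^\kappa$ and $Nw\le K^{b\vee d}w\le w_0$. Translate the cell by the $N$ vectors in $20\{1,\dots,K\}^d$, and scale the whole configuration by $\rho=w^{1/b}$. Denote the resulting copies by $\sC_i,\sF_i,\mu_i,\nu_i$, and set
\[
P_0=\Big(\frac1N-w\Big)\sum_{i=1}^N\mu_i+w\sum_{i=1}^N\nu_i,\qquad\text{so that}\qquad P_j=\frac{P_0-w\nu_j}{1-w}.
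\]
Under each of these measures, every core has weight at least $1/(2N)\ge Mw$, and every filler that is present has weight at least $w$.

Let $x$ be a point of the support. For $t\le12\rho$, \eqref{eq:cell} shows that $B(x,t)$ has mass at least $w(t/\rho)^b=t^b$. For $t>12\rho$, write $t/\rho=12+20\sqrt d\,y$ and put $v=1\vee y$, so that $t\le c_1\rho v$. The ball contains every cell whose grid index is within $\ell_\infty$-distance $y$ of the index of the cell of $x$. If $v\ge K$, it has mass $1$. Otherwise it contains at least $v^d$ cores, so its mass is at least $\frac12(v/K)^d$. This suffices, because $1\le v<K$ gives
\[
t^b\le c_1^b\,w\,v^b\le\frac{v^b}{2K^{b\vee d}}\le\frac12\Big(\frac vK\Big)^{b\vee d}\le\frac12\Big(\frac vK\Big)^d .
\]
This proves (i).

\textbf{3. Separation of the diagrams.} Measure lengths in units of $\rho$. Distinct cells are at least $8$ apart, so their offsets of radius at most $2$ are disjoint. Suppose that $\W(\D[\X_0],\D[\X_j])<\varepsilon<\gamma$.

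For the loop cell, cover each offset by the convex offsets of its straight edges and apply the nerve theorem. For $0<t\le2$ the nerve for $\Gamma(t)$ is a $4$-cycle, so $H_1(\Gamma(t))$ has dimension one. The loop $\Gamma$ generates it, since $\Gamma(t)$ misses the affine subspace through the center of the square that is orthogonal to its plane. As $\varepsilon<1$, the nerve for $\sC(\varepsilon)$ is a path, so $\sC(\varepsilon)$ is contractible. Thus $H_1(\X_0)\to H_1(\X_0(2\varepsilon))$ has rank $N$, whereas $\dim H_1(\X_j(\varepsilon))=N-1$. This contradicts Proposition~\ref{prop:stab}(ii).

For the linear cells, $\X_0(\gamma)$ has $N$ components. Since $\gamma+\varepsilon<2\gamma$, the set $\X_j(\gamma+\varepsilon)$ has $N+1$ components, each of which meets $\X_j$. So $H_0(\X_j(\gamma-\varepsilon))\to H_0(\X_j(\gamma+\varepsilon))$ has rank $N+1$. This again contradicts Proposition~\ref{prop:stab}(ii), and (ii) is proved.
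\end{proof}

\end{document}
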